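\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ze}{\mathbb{Z}^d_e}
\newcommand{\Zo}{\mathbb{Z}^d_o}
\newcommand{\F}{\mathcal{F}_\alpha}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}

\begin{document}

\title{Polyhedral and fractal growth of lattice crystals\\ in arbitrary dimension}
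\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study in every dimension $d$ the lattice scheme of Braides, Scilla and Tribuzio, in which a set evolves by maximizing its perimeter against a dissipation defined by a norm. For every $C^1$ norm and every small non-singular ratio between the space and time scales, the orbits are checkerboards growing by Minkowski sums, with or without a monotonicity constraint. This proves their conjecture in this range and gives a limit motion from any compact set. For $d\ge3$ the restriction on the ratio cannot be removed. For suitable norms and an interval of ratios the orbits follow the Ulam--Warburton automaton, and there is a continuum of limit motions, all made of fractals of dimension $\log_2(2d)$.
\end{abstract}

\section{Introduction}

This paper concerns the growth of a subset of $\R^d$ driven by the \emph{maximization} of its perimeter. The scheme of Almgren, Taylor and Wang \cite{ATW} produces motion by mean curvature by minimizing, at each time step $\tau$, the perimeter plus a dissipation. If the sign of the perimeter is reversed, the incremental problems are unbounded from below. They become well posed on unions of cubes of a lattice of spacing $\e$, as proposed in \cite{BS,BST}. In the critical regime $\e=\alpha\tau$, a rescaling leads to the following problem for finite subsets of $\Z^d$:
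\begin{equation}\label{intro}
E^{k+1}\in\argmin_E\big\{-P(E)+\alpha D^\varphi(E,E^k)\big\}.
\end{equation}
Here $P$ is the perimeter, and $D^\varphi(E,F)$ is the sum over $E\triangle F$ of the discrete distance from the boundary of $F$, measured in a norm $\varphi$. One wants to know the limit of the sets $\e E^{\lfloor t/\tau\rfloor}$ as $\e\to0$.

An isolated cube has perimeter $2d$, so it lowers the energy when its distance from $E^k$ is less than $R=2d/\alpha$. This suggests that the crystal is a checkerboard, and that each of its points generates at the next step a copy of the \emph{nucleus}
$$
\mN=\{x\in\Z^d:\ x_1+\dots+x_d\text{ is even},\ \varphi(x)<R\}.
$$
Starting from $E^0=\{0\}$, the limit motion would then be
\begin{equation}\label{law}
E(t)=\alpha t\,\conv(\mN).
\end{equation}
Braides and Scilla \cite{BS} established this for the $\ell^\infty$-norm in any dimension. Braides, Scilla and Tribuzio \cite{BST} proved it for $d=2$ and a class of symmetric absolute norms, under the monotonicity constraint $E\supset E^k$ and a geometric hypothesis on the boundary of $\mN$. Their proof rests on a tiling which is specific to the plane. They also solved the unconstrained planar problem for the $\ell^1$-norm. They conjectured that, for suitable $\varphi$ and $\alpha$, the unconstrained orbits are checkerboards, eventually grow by Minkowski sums with $\mN$, and converge to \eqref{law} (see \cite[Section~6.2]{BST}).

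We show that this picture is correct in every dimension for smooth norms and small $\alpha$, and that for $d\ge3$ it can be replaced by a very different one when $\alpha$ is larger. More precisely:

\smallskip
$\bullet$ let $d\ge2$, let $\varphi$ be any norm of class $C^1$ outside the origin, and let $\alpha$ be small and outside a countable set. Then the conjecture holds: $E^1$ is a checkerboard, $E^{k+1}=E^k+\mN$ for all $k\ge1$, and the limit is \eqref{law}. The constrained scheme has the same limit. No symmetry of $\varphi$ and no hypothesis on $\mN$ is needed (Theorems \ref{thm:discrete} and \ref{thm:limit});

$\bullet$ under the same assumptions, every compact set $E_0$, discretized as a checkerboard, evolves according to $E(t)=E_0+\alpha t\conv(\mN)$. Here $E_0$ need not be convex or regular, and the motion continues through collisions of fronts and changes of topology;

$\bullet$ let $\varphi$ be the $\ell^p$-norm and $\max\{2d-3,2^{1-1/p}d\}<\alpha<2d-2$. This interval is non-empty for the Euclidean norm if $d\ge4$, and for $1\le p\le1.7$ if $d=3$. Now $\mN=\{0\}$, so that \eqref{law} predicts no motion. Instead, both schemes grow dendrites at a linear rate. The rescaled orbits do not converge. Their cluster points form a one-parameter family of motions, and at every positive time they have Hausdorff dimension $\log_2(2d)<d$ (Theorem \ref{thm:fractal}).

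\smallskip
The first two results use no tiling. We describe a competitor by the set $G$ where it differs from a checkerboard. Its excess energy is at least a perimeter of $G$, weighted by $w=(R-\dist_\varphi(\cdot,E^k))_+$, plus a bulk term involving the discrete Laplacian of $w$. Since $w$ is a maximum of cones, this Laplacian has a lower bound which is independent of the shape of $E^k$ and is small away from $E^k$. The difficulty is that $w$ vanishes at the front, which is exactly where the velocity is decided. We overcome it with a Poincar\'e inequality for this degenerate weight. The third result is obtained by exhibiting a calibration for each step of the scheme.

The passage to $G$ is the usual change of variables for antiferromagnets on bipartite lattices (see, e.g., \cite{ABC}). Our Poincar\'e inequality is a lattice version of the inequalities weighted by the distance from the boundary in \cite{BoSt,Hur}, and its proof follows the idea of a truncated Riesz potential used in \cite{DD}. The automaton that appears in the third result goes back to Ulam \cite{Ulam}, and its recursive structure is well known \cite{Sin,APS}. Shapes that depend on the subsequence are a known feature of solidification rules of this kind \cite{GG98,GG06}. The new point is that such a rule solves the variational scheme exactly. For lattice schemes driven by the \emph{positive} perimeter we refer to \cite{BGN,CDM}, and for the general framework to \cite{Bra}.

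\smallskip
{\bf Outline of the paper.} Section \ref{sec:not} contains the notation and two elementary lemmas, and Section \ref{sec:set} defines the schemes. In Section \ref{sec:small} we determine the discrete orbits for small $\alpha$. Their limit is computed in Section \ref{sec:lim}, where two examples clarify the statements. Section \ref{sec:frac} treats the fractal regime, and Section \ref{sec:open} lists the cases that remain open.

\section{Notation and preliminaries}\label{sec:not}

Let $d\ge2$ and $\U=\{\pm e_1,\dots,\pm e_d\}$. Two points of $\Z^d$ are \emph{neighbors} if their difference is in $\U$. A pair of neighbors is a \emph{bond}, and a \emph{path} is a finite sequence of points, each a neighbor of the previous one. A lattice point is \emph{even} or \emph{odd} according to the sum of its coordinates. The corresponding sets are $\Ze$ and $\Zo$, and $\Gamma$ always stands for one of them.

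For $h:\Z^d\to\R$ and a finite set $A$ we write
$$
h(A)=\sum_{x\in A}h(x),\qquad \Delta h(x)=\sum_{u\in\U}\big(h(x+u)-h(x)\big).
$$
If $E\subset\Z^d$ is finite, $[E]$ is the union of the closed unit cubes centered at its points, and $\beta(E)$ is the number of bonds contained in $E$. The perimeter of $[E]$ is
$$
P(E)=2d\,\#E-2\beta(E).
$$
The Euclidean norm is $|\cdot|$ and the Hausdorff distance is $\dH$. Given a norm $\varphi$, we set $B_r=\{\varphi<r\}$ and $\dist_\varphi(x,A)=\inf_{y\in A}\varphi(x-y)$. The word \emph{ball} refers to $\varphi$.

The letters $c,C$ denote positive constants depending only on $d$ and $\varphi$. We fix such a constant $a$ with two properties: $\varphi\le a$ on $\U$, and any $x,y\in\Z^d$ are joined by a path whose points have $\varphi$-distance at most $a$ from the segment $[x,y]$.

\subsection{Smooth norms}

We call $\varphi$ \emph{smooth} if it is of class $C^1$ in $\R^d\setminus\{0\}$. All $\ell^p$-norms with $1<p<\infty$ are smooth.

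\begin{lemma}\label{lem:norm}
Let $\varphi$ be smooth.

{\rm(i)} There is $c_0>0$ such that for every $v\ne0$ some $u\in\U$ satisfies
$$\varphi(v+su)\le\varphi(v)-c_0s\quad\text{for }0\le s\le c_0\varphi(v).$$

{\rm(ii)} The function $\omega(r)=\sup\{\Delta\varphi(v):v\in\Z^d,\ \varphi(v)\ge r\}$ is non-negative, bounded, and tends to $0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
The gradient $\nabla\varphi$ is $0$-homogeneous, continuous and never zero. If $\varphi(v)=1$, we can therefore choose $u\in\U$ with $\nabla\varphi(v)\cdot u\le-c$. By uniform continuity, $\nabla\varphi(v+su)\cdot u\le-c/2$ for $s$ in an interval $[0,c']$ independent of $v$. Now (i) follows by homogeneity.

By convexity and the triangle inequality, $0\le\Delta\varphi\le2da$. Moreover $\varphi(v+u)-\varphi(v)-\nabla\varphi(v)\cdot u\to0$ as $|v|\to\infty$, and the linear terms cancel in the sum over $\U$.
\end{proof}

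\subsection{Minkowski sums}

We write $A[k]$ for the Minkowski sum of $k$ copies of $A$, with $A[0]=\{0\}$. The next fact is classical (compare \cite{Kho}).

\begin{lemma}\label{lem:mink}
Let $N\subset\Ze$ be a finite set containing $\U+\U$, and let $K=\conv(N)$. There is $k_0$ such that $\Ze\cap(k-k_0)K\subset N[k]\subset kK$ for all $k\ge k_0$.
\end{lemma}
\begin{proof}
Set $2k_0=\sum_{v\in N}\|v\|_1$. Write $x\in\Ze\cap(k-k_0)K$ as $\sum_{v\in N}t_vv$, with $t_v\ge0$ and $\sum t_v=k-k_0$. Since $0\in N$, the point $x'=\sum\lfloor t_v\rfloor v$ is in $N[k-k_0]$. The vector $x-x'$ is even and $\|x-x'\|_1\le2k_0$, so it belongs to $(\U+\U)[k_0]\subset N[k_0]$. The second inclusion is clear.
\end{proof}

\section{Setting of the problem}\label{sec:set}

For a finite non-empty set $F\subset\Z^d$ let
$$
\delta_F=\dist_\varphi(\cdot,F),\qquad \lambda_F=\dist_\varphi(\cdot,\Z^d\setminus F).
$$
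On $\Z^d$, the function $\lambda_F$ vanishes outside $F$ and is at least $c$ on $F$. Given $\alpha>0$ and a finite set $E\subset\Z^d$, we define
$$
\F(E,F)=-P(E)+\alpha\,\delta_F(E\setminus F)+\alpha\,\lambda_F(F\setminus E).
$$
When $\e=\alpha\tau$, the functional $-\e\mathcal H^{d-1}(\partial\,\cdot)+\frac1\tau D^\varphi_\e$ of \cite{BST}, written in dimension $d$ and evaluated at the pair $(\e[E],\e[F])$, equals $\e^d\F(E,F)$.

\subsection{The two minimization schemes}

Given a finite non-empty set $E^0\subset\Z^d$, we consider the \emph{unconstrained} and the \emph{monotone} scheme, both over finite sets:
\begin{align}
E^{k+1}&\in\argmin_{E}\F(E,E^k),\label{U}\\
E^{k+1}&\in\argmin_{E\supset E^k}\F(E,E^k).\label{M}
\end{align}
The initial set and the solution may depend on $\e$. The corresponding \emph{orbit} is
$$
E_\e(t)=\e\big[E^{\lfloor\alpha t/\e\rfloor}\big],\qquad t\ge0.
$$
A \emph{minimizing movement} is a family of compact sets $E(t)$ such that, along some sequence $\e_j\to0$, we have $\dH(E_{\e_j}(t),E(t))\to0$ for every $t$.

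We always assume that $\alpha$ is outside the countable \emph{singular set}
$$\Lambda=\{2d/\varphi(x):x\in\Z^d\setminus\{0\}\},$$
and we set
$$
R=\frac{2d}\alpha,\qquad \mN=\Ze\cap B_R,\qquad \mN^o=\Zo\cap B_R,\qquad K=\conv(\mN).
$$

\subsection{Reduction to a finite problem}

The formula for $P$ gives
\begin{equation}\label{energy}
\F(E,F)=\alpha\lambda_F(F)-\alpha\sum_{x\in E}\big(R-\delta_F(x)+\lambda_F(x)\big)+2\beta(E).
\end{equation}
For a given $F$ we define on $\Z^d$
$$
w=(R-\delta_F)_+,\qquad \Omega=\{w>0\}=\Z^d\cap(F+B_R).
$$
Since $\alpha\notin\Lambda$, we have $\delta_F>R$ outside $\Omega$. By \eqref{energy}, removing from $E$ a point outside $\Omega$ strictly lowers the energy. Hence minimizers exist for both schemes, and all of them are contained in $\Omega$. They are non-empty, because $\F(F,F)<0<\F(\emptyset,F)$.

\section{Small ratios: growth of a single checkerboard}\label{sec:small}

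In this section $\varphi$ is smooth and $R$ is larger than a constant depending only on $d$ and $\varphi$. We write $o(1)$ for quantities that tend to $0$ as $R\to\infty$, uniformly with respect to all the sets involved.

\subsection{Comparison with a checkerboard}

Fix $F$ and a parity class $\Gamma$. To a set $E\subset\Omega$ we associate
$$
G=E\triangle(\Omega\cap\Gamma),\qquad S=G\setminus\Gamma=E\setminus\Gamma.
$$
Every bond $b$ has one endpoint $i_b$ in $\Gamma$ and one endpoint $j_b$ outside $\Gamma$. Let $\partial G$ be the set of bonds of $\Z^d$ with exactly one endpoint in $G$. We define the \emph{weighted perimeter} and the \emph{excess energy} by
$$
P_w(G)=\sum_{b\in\partial G}w(i_b),\qquad \mathcal X(E)=R\big(\F(E,F)-\F(\Omega\cap\Gamma,F)\big).
$$
Note that
\begin{equation}\label{trivial}
S=\emptyset\ \text{ and }\ P_w(G)=0\quad\Longrightarrow\quad G=\emptyset,
\end{equation}
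because $P_w(G)=2d\,w(G)$ when $S=\emptyset$. For each $x\in\Omega$ we choose $p(x)\in F$ with $\varphi(x-p(x))=\delta_F(x)$.

\begin{lemma}\label{lem:comp}
For every $E\subset\Omega$,
\begin{equation}\label{comp}
\mathcal X(E)\ge P_w(G)+\sum_{x\in S}\Delta w(x)+2d\,\lambda_F(G\cap\Gamma)-2d\,\lambda_F(S).
\end{equation}
Moreover, $\Delta w(x)\ge-\omega(\delta_F(x))$ for every $x\in\Omega$.
\end{lemma}
\begin{proof}
By \eqref{energy} and $\alpha R=2d$,
$$
\mathcal X(E)=2d\,(w+\lambda_F)(G\cap\Gamma)-2d\,(w+\lambda_F)(S)+2R\,\beta(E).
$$
Let $\chi$ be the characteristic function of $G$. Summing over all bonds, we have
$$
2d\,w(G\cap\Gamma)=\sum_bw(i_b)\chi(i_b),\qquad
2d\,w(S)=\sum_bw(i_b)\chi(j_b)-\sum_{x\in S}\Delta w(x).
$$
If $j_b\in G$, $i_b\notin G$ and $w(i_b)>0$, then $b\subset E$. Since $w\le R$, this gives
$$
R\,\beta(E)\ge\sum_bw(i_b)\,\chi(j_b)\big(1-\chi(i_b)\big).
$$
Now \eqref{comp} follows from the identity $s-t+2t(1-s)=|s-t|$ for $s,t\in\{0,1\}$.

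Finally, $w\ge R-\varphi(\cdot-p(x))$ everywhere, with equality at $x$. Hence $\Delta w(x)\ge-\Delta\varphi(x-p(x))\ge-\omega(\delta_F(x))$.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

To absorb the Laplacian in \eqref{comp} we need to bound $\#S$ by $P_w(G)$. We do so by joining the points of $S$ to the interior of $\Omega$ with paths along which $w$ grows linearly.

\begin{lemma}\label{lem:paths}
For all $x\in\Omega\setminus\Gamma$ and $y\in\Z^d\cap(p(x)+B_{R/2})$ there is a path $\gamma_{xy}$ from $x$ to $y$, contained in $x+B_{2R}$, with the following properties.

{\rm(i)} Every bond $b$ of $\gamma_{xy}$ satisfies $1+|i_b-x|\le Cw(i_b)$. If $\delta_F(x)\le R/2$, it also satisfies $w(i_b)\ge R/4$.

{\rm(ii)} For fixed $x$ and $b$, there are at most $CR^d(1+|i_b-x|)^{1-d}$ points $y$ such that $b$ is a bond of $\gamma_{xy}$.
\end{lemma}
\begin{proof}
The function $h=R-\varphi(\cdot-p(x))$ is concave and $1$-Lipschitz with respect to $\varphi$. It satisfies $h\le w$ on $\Z^d$, $h(x)>0$ and $h(y)\ge R/2$. Also, $\varphi(x-y)<3R/2$.

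If $\delta_F(x)\le R/2$, then $h\ge R/2$ on $[x,y]$. We take a path within $\varphi$-distance $a$ of this segment. Along it $w\ge R/2-a\ge R/4$, and (i) follows.

If $\delta_F(x)>R/2$, let $u$ be given by Lemma \ref{lem:norm}(i) for $v=x-p(x)$, and let $L=\lceil(a+1)/c_0\rceil$. For $R$ large we have $h(x+su)\ge c_0s$ for $0\le s\le L$. The path first goes straight from $x$ to $x'=x+Lu$. Since $x\notin\Gamma$, each bond of this part has $i_b=x+su$ with $s\ge1$, so (i) holds for it. The path then goes from $x'$ to $y$ within $\varphi$-distance $a$ of $[x',y]$. A point $z$ within $\varphi$-distance $a$ of $(1-s)x'+sy$ satisfies $|z-x|\le C(1+sR)$ and, by concavity,
$$
w(z)\ge(1-s)(a+1)+\frac{sR}2-a\ge1+\frac{sR}4 .
$$
This proves (i).

In both cases the path stays within a distance $C_1=C_1(d,\varphi)$ of $[x,y]$, and hence in $x+B_{2R}$. To prove (ii), set $r=|i_b-x|$. The claim is trivial if $r\le2C_1$ or if no path contains $b$, so let $2C_1<r\le CR$. If $b$ is a bond of $\gamma_{xy}$, then $|x+s(y-x)-i_b|\le C_1$ for some $s\in(0,1]$. It follows that $s|y-x|\ge r/2$, so that $1/s\le CR/r$. Therefore $y$ lies within distance $CR/r$ of the segment of length $CR$ issuing from $x$ in the direction of $i_b$. This tube contains at most $CR(R/r)^{d-1}$ lattice points.
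\end{proof}

We fix $c_1>0$ such that, for $R$ large, every ball of radius $R/4$ contains at least $c_1R^d$ points of each parity.

\begin{lemma}\label{lem:poinc}
Suppose that for every $x\in S$ we are given a set $Y(x)\subset\Z^d\cap(p(x)+B_{R/2})$ with at least $c_1R^d$ points. Let $Y$ be a set containing all the $Y(x)$, and let
$$Q=P_w(G)+\#(G\cap Y).$$

{\rm(i)} We have $\#S\le CQ$.

{\rm(ii)} Let $1/R\le\eta\le1$. If $Z\subset S\cap\{\delta_F\le R/2\}$ has at most $(\eta R)^d$ points in every ball of radius $2R$, then $\#Z\le C\eta\,Q$.
\end{lemma}
\begin{proof}
Let $x\in S$ and $y\in Y(x)$. Since $x\in G$, either $y\in G$ or $\gamma_{xy}$ contains a bond of $\partial G$. Let $\mathcal B(x)$ be the set of bonds of $\partial G$ that lie on some $\gamma_{xy}$. Counting the points $y$ by means of Lemma \ref{lem:paths}(ii), we get
\begin{equation}\label{one}
1\le CR^{-d}\,\#(G\cap Y(x))+C\sum_{b\in\mathcal B(x)}(1+|i_b-x|)^{1-d}.
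\end{equation}
We will use that, for all $z\in\Z^d$ and $r>0$,
\begin{equation}\label{riesz}
\sum_{x\in\Z^d:\ 1+|z-x|\le r}(1+|z-x|)^{1-d}\le Cr .
\end{equation}

Sum \eqref{one} over $x\in S$. A given $y$ belongs to $Y(x)$ only if $x\in y+B_{2R}$, so the first terms add up to at most $C\#(G\cap Y)$. A given $b$ belongs to $\mathcal B(x)$ only if $1+|i_b-x|\le Cw(i_b)$. By \eqref{riesz}, its total contribution is at most $Cw(i_b)$. This proves (i).

Now sum \eqref{one} over $x\in Z$. The first terms add up to at most $C\eta^d\#(G\cap Y)$. A given $b$ occurs only if $w(i_b)\ge R/4$, and only for $x\in Z\cap(i_b+B_{2R})$. We treat separately the points with $1+|i_b-x|\le\eta R$ and the others. The contribution of $b$ is then at most
$$
C\eta R+C(\eta R)^{1-d}(\eta R)^d\le C\eta\,w(i_b),
$$
which proves (ii).
\end{proof}

\subsection{The structure result for round checkerboards}

\begin{definition}[round checkerboards]\label{def:round}
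A \emph{round checkerboard} is a set of the form $F=\Gamma\cap(A+B_R)$, where $A\subset\R^d$ is compact and non-empty.
\end{definition}

If $F\subset\Gamma$ is finite and non-empty, then
\begin{equation}\label{closed}
\Omega\cap\Gamma=\Gamma\cap(F+B_R)=F+\mN .
\end{equation}
In particular $F+\mN$ is a round checkerboard containing $F$.

\begin{proposition}\label{prop:round}
If $F$ is a round checkerboard, then $F+\mN$ is the unique minimizer of $\F(\cdot,F)$.
\end{proposition}
\begin{proof}
Let $F=\Gamma\cap(A+B_R)$ and $E\subset\Omega$. We use the notation above with this $\Gamma$.

{\bf Step 1: choice of the sets $Y(x)$.} Let $p\in F$, and let $q\in A$ be such that $p\in q+B_R$. The ball of radius $R/4$ centered at $p+\frac14(q-p)$ is contained both in $q+B_R$ and in $p+B_{R/2}$. Hence Lemma \ref{lem:poinc} applies with $Y(x)=F\cap(p(x)+B_{R/2})$ and $Y=F$, so that $Q=P_w(G)+\#(G\cap F)$.

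{\bf Step 2: the boundary layer is sparse.} Let $Z$ be the set of points $x\in S$ which satisfy $\delta_F(x)\le\sqrt R$ and have a neighbor outside $F$. Set $\rho=\dist_\varphi(\cdot,A)$. The neighbors of points of $S$ are in $\Gamma$, so
$$
R-a\le\rho\le R+\sqrt R\quad\text{on }Z.
$$
For $x\in Z$ choose $q\in A$ with $\varphi(x-q)=\rho(x)$, and let $u(x)$ be given by Lemma \ref{lem:norm}(i) for $v=x-q$. Then $\rho(x+su(x))\le R+\sqrt R-c_0s$ for $0\le s\le c_0R/2$. It follows that
$$
x+su(x)\notin Z\quad\text{for }(\sqrt R+a)/c_0<s\le c_0R/2.
$$
Thus, for each $u\in\U$, a segment of length $c_0R/2$ parallel to $u$ contains at most $C\sqrt R$ points $x\in Z$ with $u(x)=u$. The lattice points in a ball of radius $2R$ are covered by $CR^{d-1}$ such segments, so the ball contains at most $CR^{d-1/2}$ points of $Z$. By Lemma \ref{lem:poinc}(ii),
$$\#Z\le CR^{-1/(2d)}Q.$$

{\bf Step 3: conclusion.} If all the neighbors of $x$ are in $F$, then $\Delta w(x)\ge0$, because $w$ attains its maximum on $F$. Every other point of $S\setminus Z$ satisfies $\delta_F>\sqrt R$. By Lemmas \ref{lem:comp} and \ref{lem:poinc}(i),
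$$
\sum_{x\in S}\Delta w(x)\ge-\omega(\sqrt R)\,\#S-C\,\#Z\ge-o(1)\,Q.
$$
Since $F\subset\Gamma$, we have $\lambda_F(S)=0$ and $\lambda_F(G\cap\Gamma)\ge c\,\#(G\cap F)$. Hence \eqref{comp} gives $\mathcal X(E)\ge(c-o(1))Q$.

If $E$ is a minimizer, then $\mathcal X(E)\le0$, and so $Q=0$. By Lemma \ref{lem:poinc}(i) and \eqref{trivial} we get $G=\emptyset$. The claim follows from \eqref{closed}.
\end{proof}

\subsection{The first step: selection of a parity}

A small initial set cannot impose its parity on the next step. The weighted perimeter still rules out the coexistence of the two parities.

\begin{proposition}\label{prop:first}
{\rm(i)} Let $F\subset\Z^d\cap B_{R^{1/4}}$ be non-empty. Every minimizer of $\F(\cdot,F)$ is one of the two round checkerboards $\Gamma\cap(F+B_R)$.

{\rm(ii)} Every minimizer of $\F(\cdot,\{0\})$ among the sets containing $0$ is either $\mN$ or $\mN^o\cup\{0\}$.
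\end{proposition}
\begin{proof}
{\bf Step 1: the unconstrained problem.} Let $E\subset\Omega$. We say that $\Gamma$ \emph{fits} $E$ if $G$ contains at most half of the points of $\Z^d\cap B_{R/4}$. The sets $G$ corresponding to the two parities form a partition of $\Omega$, so at least one parity fits $E$.

For such a $\Gamma$ we apply Lemma \ref{lem:poinc} with $Y(x)=Y=(\Z^d\cap B_{R/4})\setminus G$, so that $Q=P_w(G)$. The set $Z=S\cap\{\delta_F\le\sqrt R\}$ has at most $CR^{d/2}$ points, whence $\#Z\le CR^{-1/2}P_w(G)$. Moreover $\lambda_F\le CR^{1/4}$, and $\lambda_F$ vanishes on $S\setminus Z$. Therefore
$$
\sum_{x\in S}\Delta w(x)-2d\,\lambda_F(S)\ge-\omega(\sqrt R)\,\#S-CR^{1/4}\,\#Z\ge-o(1)\,P_w(G).
$$
We have proved that, whenever $\Gamma$ fits $E$,
\begin{equation}\label{first}
\mathcal X(E)\ge(1-o(1))\,P_w(G),\qquad \#S\le CP_w(G).
\end{equation}
By \eqref{trivial}, the inequality $\mathcal X(E)\le0$ then forces $E=\Omega\cap\Gamma$. This gives (i).

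{\bf Step 2: the constrained problem.} Let $F=\{0\}$ and let $E$ be a constrained minimizer. If $\Ze$ fits $E$, then $E=\mN$ by Step 1, since $\mN$ is a competitor. Assume that $\Gamma=\Zo$ fits $E$, so that $0\in G$.

Adding the origin to a set which contains $\U$ increases the energy by $\kappa=2d-\alpha\lambda_F(0)<2d$. Comparing $E$ with $\mN^o\cup\{0\}$, we find $\mathcal X(E)\le\kappa R$. By \eqref{first},
$$
P_w(G)\le(2d+o(1))R,\qquad\#S\le CR.
$$
Let $n=\lfloor R^{2/3}\rfloor$ and $I=\{-n,\dots,n\}^d$. On $I$ we have $w\ge(1-o(1))R$, so $I$ contains at most $2d$ bonds of $\partial G$.

Consider a lattice half-line in a coordinate direction, issuing from a point of $\U\cup\{0\}$. We claim that its intersection with $I$ is not contained in $G$. Otherwise, fix another coordinate direction, and through each of the points of this intersection draw the lattice segment that crosses $I$ in that direction. There are at least $n$ such segments. All but $2d$ of them contain no bond of $\partial G$, and so they lie in $G$. Each of these contains at least $n$ points of $S$. Hence $\#S\ge n(n-2d)$, which contradicts $\#S\le CR$.

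Suppose now that some $u\in\U$ belongs to $G$. Take the half-lines issuing from $0$ in the directions other than $u$, and those issuing from $u$ in the directions other than $-u$. They have no bond in common, and by the claim each contains a bond of $\partial G$ inside $I$. This is impossible, since there are $4d-2>2d$ of them.

Thus $\U\cap G=\emptyset$, that is, $\U\subset E$. It follows that $\mathcal X(E\setminus\{0\})=\mathcal X(E)-\kappa R\le0$. Since $\Zo$ also fits $E\setminus\{0\}$, Step 1 gives $E\setminus\{0\}=\mN^o$.
\end{proof}

\subsection{Growth by Minkowski sums}

\begin{theorem}\label{thm:discrete}
Let $d\ge2$ and let $\varphi$ be a smooth norm. There is $\alpha_0=\alpha_0(d,\varphi)>0$ such that the following holds for every $\alpha\in(0,\alpha_0)\setminus\Lambda$.

{\rm(i)} If $E^0$ is a round checkerboard, then \eqref{U} and \eqref{M} have the same unique solution $E^k=E^0+\mN[k]$.

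{\rm(ii)} If $E^0\subset B_{R^{1/4}}$, and in particular if $E^0=\{0\}$, then every solution of \eqref{U} satisfies
$$
E^1=\Gamma\cap(E^0+B_R),\qquad E^k=E^1+\mN[k-1]\quad\text{for all }k\ge1,
$$
for one of the two parity classes $\Gamma$.

{\rm(iii)} If $E^0=\{0\}$, then every solution of \eqref{M} satisfies either $E^k=\mN[k]$ for all $k\ge1$, or $E^k=\{0\}\cup(\mN^o+\mN[k-1])$ for all $k\ge1$.
\end{theorem}
\begin{proof}
Statement (i) follows by induction from Proposition \ref{prop:round}, since $F+\mN$ is round and contains $F$. Statement (ii), and statement (iii) when $E^1=\mN$, follow from (i) and Proposition \ref{prop:first}.

It remains to consider a step of \eqref{M} from $F=F'\cup\{0\}$, where $F'\supset\mN^o$ is an odd round checkerboard. Let $E\supset F$ be a minimizer. An even point $x\in B_{R/2}\setminus\{0\}$ has all its neighbors in $F$. It is not in $E$, because removing it would increase the perimeter and decrease the dissipation. Hence $E$ agrees with $F$ in $B_{R/2}$.

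By Lemma \ref{lem:norm}(i), every point outside $B_{R/2}$ is closer to some point of $\U\subset F'$ than to $0$. So $\delta_F=\delta_{F'}$ there. For every $\tilde E\supset F$ that agrees with $F$ in $B_{R/2}$ we deduce that
$$
\F(\tilde E,F)=\F(\tilde E\setminus\{0\},F')+2d.
$$
The set $\{0\}\cup(F'+\mN)$ is of this kind. By Proposition \ref{prop:round} it coincides with $E$, and we conclude by induction.
\end{proof}

\section{The limit motion}\label{sec:lim}

\begin{theorem}\label{thm:limit}
Let $\varphi$ and $\alpha$ be as in Theorem {\rm\ref{thm:discrete}}. Assume one of the following:

{\rm(a)} the initial sets $E^0=E^0_\e$ are round checkerboards, and $\e E^0_\e$ converges in the Hausdorff distance to a compact set $E_0$;

{\rm(b)} the initial sets and the scheme are as in Theorem {\rm\ref{thm:discrete}(ii)} or {\rm(iii)}, and $E_0=\{0\}$.

\noindent Then the minimizing movement exists, is unique, and is given by
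\begin{equation}\label{limit}
E(t)=E_0+\alpha t\,K,\qquad t\ge0.
\end{equation}
Moreover, $\chi_{E_\e(t)}\overset{*}{\rightharpoonup}\frac12\chi_{E(t)}$ in $L^\infty(\R^d)$ for every $t>0$.
\end{theorem}
\begin{proof}
The convergence at $t=0$ is clear. In all cases, for $k\ge1$ the set $E^k$ differs by at most one point from $F_\e+\mN[k-1]$, where $F_\e$ is contained in a parity class $\Gamma_\e$ and $\e F_\e\to E_0$. By Lemma \ref{lem:mink}, for $k>k_0$,
$$
\Gamma_\e\cap\big(F_\e+(k-1-k_0)K\big)\subset F_\e+\mN[k-1]\subset\Gamma_\e\cap\big(F_\e+(k-1)K\big).
$$
Fix $t>0$, take $k=\lfloor\alpha t/\e\rfloor$, and let $O=E_0+\alpha t\operatorname{int}K$. This is an open set with closure $E(t)$. For $\e$ small, $E_\e(t)$ is contained in any given neighborhood of $E(t)$. On any given compact subset of $O$ it coincides with $\e[\Gamma_\e]$, except for at most one cube. This gives the Hausdorff convergence.

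The weak$^*$ convergence follows once we know that $E(t)\setminus O$ is negligible. Each point of this set lies on the boundary of a translate of $\alpha tK$ whose interior is contained in $O$. So $E(t)\setminus O$ has no point of density one, and it has measure zero.
\end{proof}

\begin{remark}[the conjecture and general initial sets]
For $E^0=\{0\}$, Theorem \ref{thm:discrete}(ii), formula \eqref{closed} and Theorem \ref{thm:limit} give the three assertions of the conjecture in \cite{BST}. The Minkowski sums start from the index $k_\alpha=1$.

Every non-empty compact set $E_0$ occurs in (a): it suffices to take $A=E_0/\e$ in Definition \ref{def:round}. The motion \eqref{limit} is the propagation of a front with normal velocity $\alpha\max_{v\in\mN}v\cdot\nu$, where $\nu$ is the outer normal. The threshold $\alpha_0$ does not depend on $E_0$.
\end{remark}

\subsection{Examples}

The first example shows that smoothness cannot simply be dropped, however small $\alpha$ is.

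\begin{example}[a norm with a sharp tip]
Let $d=2$, $\varphi(x)=|x_2|+2|x_1-2x_2|$ and $v=(2,1)$. Let $R$ be a non-integer such that $n=\lfloor R\rfloor$ is odd, and let $E^0=\{0\}$. Since $\varphi$ takes integer values on $\Z^2$, every solution of either scheme satisfies $E^k\subset\{\varphi\le kn\}$.

We claim that $knv\in E^k$ for all $k$. If this holds for $k-1$, then $knv$ is at distance at most $n<R$ from $E^{k-1}$. Its four neighbors have norm larger than $kn$, so they are not in $E^k$. By \eqref{energy} and minimality, $knv\in E^k$.

Hence every minimizing movement satisfies $\alpha t\,nv\in E(t)$. However, $nv$ is odd, and it is the only lattice point of $B_R$ with $x_2\ge n$. So $nv\notin K$, and \eqref{limit} fails.
\end{example}

In the plane, the first step of \eqref{M} is $\mN$ for every absolute norm \cite{BST}. The second example shows that in higher dimension the other alternative of Theorem \ref{thm:discrete}(iii) does occur.

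\begin{example}[odd crystals around an even seed]
Let $\varphi$ be the Euclidean norm and $d\ge4$. By \eqref{energy},
$$
\F(\mN^o\cup\{0\},\{0\})-\F(\mN,\{0\})=\alpha\big(\Phi(R)+R\big),\qquad
\Phi(R)=\sum_{x\in\Z^d}(-1)^{x_1+\dots+x_d}(R-|x|)_+.
$$
We show that $\Phi(R)+R<0$ for arbitrarily large $R$, by Landau's method for oscillation theorems. By Poisson summation, the Laplace transform of $\Phi$ is
$$
\mathcal L\Phi(s)=\frac1{s^2}\sum_{x\in\Z^d}(-1)^{x_1+\dots+x_d}e^{-s|x|}
=\frac{c_d}{s}\sum_{\xi\in\pi(2\Z+1)^d}\big(s^2+|\xi|^2\big)^{-\frac{d+1}2},\qquad\operatorname{Re}s>0,
$$
with $c_d>0$. If our claim were false, then $\Psi(R)=\Phi(R)+R+C$ would be non-negative on $[0,\infty)$ for some $C$. This would give
$$|\mathcal L\Psi(\sigma+i\pi\sqrt d)|\le\mathcal L\Psi(\sigma)=O(\sigma^{-2})\quad\text{as }\sigma\to0^+.$$
But the $2^d$ equal terms with $|\xi|=\pi\sqrt d$ make the left-hand side of order $\sigma^{-(d+1)/2}$, and the remaining terms stay bounded. This is a contradiction for $d\ge4$. Since $\Phi$ is continuous, there are arbitrarily small $\alpha\notin\Lambda$ for which the first step of \eqref{M} is $\mN^o\cup\{0\}$.
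\end{example}

\section{Larger ratios: the emergence of fractals}\label{sec:frac}

In this section $d\ge3$, $E^0=\{0\}$, and $\varphi$ is a norm, smooth or not, such that
\begin{equation}\label{H}
2d-3<\alpha<2d-2,\qquad\varphi=1\ \text{ on }\U,\qquad\varphi>R\ \text{ on }\Z^d\setminus(\U\cup\{0\}).
\end{equation}
For the $\ell^p$-norm the last condition reads $\alpha>2^{1-1/p}d$. It is compatible with the first one exactly when $2^{1/p}>d/(d-1)$. For instance, \eqref{H} holds in the following cases:

\smallskip
$\bullet$ $d=3$, $p=1$ and $3<\alpha<4$;

$\bullet$ $d=3$, $p=3/2$ and $3\sqrt[3]2<\alpha<4$;

$\bullet$ $d=4$, $p=2$ and $4\sqrt2<\alpha<6$.

\smallskip\noindent
These conditions cannot hold in the plane, where $\alpha<2d-2$ means $R>2\ge\varphi(e_1+e_2)$.

Set $\mu=d-\alpha/2\in(1,3/2)$. By \eqref{energy}, minimizing $\F(\cdot,F)$ amounts to maximizing $g(E)-\beta(E)$, where $g=\frac\alpha2(R-\delta_F+\lambda_F)$. Under \eqref{H} this function satisfies
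\begin{equation}\label{g}
\begin{cases}
g(x)\ge2d-\mu&\text{if $x\in F$, with equality if $x$ has a neighbor outside $F$,}\\
g(x)=\mu&\text{if $x\notin F$ has a neighbor in $F$,}\\
g(x)<0&\text{otherwise.}
\end{cases}
\end{equation}
Thus a new cube gains by touching the crystal along one face, and loses by touching it along two.

\subsection{The Ulam--Warburton automaton}

Let $W_0=J_0=\{0\}$ and $W_{n+1}=W_n\cup J_{n+1}$, where $J_{n+1}$ is the set of points outside $W_n$ with exactly one neighbor in $W_n$. We also set $W_{-1}=\emptyset$ and
$$V_n=2W_n+\U\subset\Zo,\qquad n\ge-1.$$
For completeness we prove the properties of these sets that we need.

\begin{lemma}\label{lem:UW}
For every $n\ge0$ the following holds.

{\rm(i)} $J_{n+1}\subset J_n+\U$. In particular, the points of $J_n$ have the parity of $n$.

{\rm(ii)} The set of points with exactly one neighbor in $V_n$ is $2J_{n+1}$.

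{\rm(iii)} Every point of $V_n\setminus V_{n-1}$ has exactly one neighbor in $2W_n$, and this neighbor is in $2J_n$.

{\rm(iv)} $W_{2n}=2W_n\cup V_{n-1}$ and $W_{2n+1}=2W_n\cup V_n$.
\end{lemma}
\begin{proof}
(i) If the only neighbor in $W_n$ of a point $x\in J_{n+1}$ were in $W_{n-1}$, then $x$ would already belong to $W_n$.

(ii) A point with a neighbor in $V_n$ has the form $2y+u+u'$, with $y\in W_n$ and $u,u'\in\U$. If $u\perp u'$, it has the two neighbors $2y+u$ and $2y+u'$ in $V_n$. Otherwise it has the form $2z$ with $z\in\Z^d$. Now $2z+u\in V_n$ if and only if $z\in W_n$ or $z+u\in W_n$. So $2z$ has $2d$ neighbors in $V_n$ if $z\in W_n$, and otherwise it has as many as $z$ has in $W_n$.

(iii) Such a point has the form $2y+u$ with $y\in J_n$. Its only neighbors in $2\Z^d$ are $2y$ and $2(y+u)$. We have $y+u\notin J_n$ by parity, and $y+u\notin W_{n-1}$ because $2y+u\notin V_{n-1}$.

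(iv) The first identity is true for $n=0$. Assume it for some $n$. By (i), the points added to $W_{2n}$ are odd, so only their neighbors in $2W_n$ count. By (iii) they form the set $V_n\setminus V_{n-1}$, which gives the second identity. The points added next are even, so only their neighbors in $V_n$ count. By (ii) they form the set $2J_{n+1}$, which gives the first identity for $n+1$.
\end{proof}

\subsection{The discrete evolution}

\begin{proposition}\label{prop:UW}
Assume \eqref{H}. The monotone scheme \eqref{M} has the unique solution $E^k=W_k$. The unconstrained scheme \eqref{U} has the unique solution
$$
E^{2n}=V_{n-1}\cup2J_n,\qquad E^{2n+1}=V_n\qquad(n\ge0).
$$
In both cases $\dH(E^k,W_k)\le1$.
\end{proposition}
\begin{proof}
{\bf Step 1: the monotone scheme.} Let $F=W_k$ and $E=F\cup X$ with $X\cap F=\emptyset$. We have to maximize $\sum_{x\in X}(g(x)-m(x))-\beta(X)$, where $m(x)$ is the number of neighbors of $x$ in $F$. By \eqref{g}, the summand is positive for $x\in J_{k+1}$ and negative for all other $x\notin F$. Since $\beta(J_{k+1})=0$ by Lemma \ref{lem:UW}(i), the only maximizer is $X=J_{k+1}$.

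{\bf Step 2: calibrations.} For the unconstrained scheme we use the easy half of linear programming duality. Let $f$ be a finitely supported function on bonds with values in $[0,1]$. Define the \emph{load} $\ell(x)=\sum_{b\ni x}f(b)$. For every bond $b=\{x,y\}$ we have $\chi_E(x)\chi_E(y)\ge f(b)(\chi_E(x)+\chi_E(y)-1)$. Summing over $b$, we get
$$
g(E)-\beta(E)\le(g-\ell)(E)+\sum_bf(b).
$$
Therefore a finite set $E^*$ is the unique maximizer if the following two conditions hold:

\smallskip
(C1) $f=1$ on the bonds contained in $E^*$, and $f=0$ on the bonds disjoint from $E^*$;

(C2) $\ell<g$ on $E^*$, and $\ell>g$ outside $E^*$.

\smallskip\noindent
Indeed, (C1) gives equality for $E=E^*$, and (C2) makes $E^*$ the only maximizer of the right-hand side.

For $n\ge-1$ let $f_n$ vanish on the bonds disjoint from $V_n$. For $x\in V_n$ and a neighbor $z$ of $x$, set
$$
f_n(\{x,z\})=\begin{cases}1&\text{if }z\in2J_{n+1},\\ 1/4&\text{if }z\in2W_n,\\ 3/4&\text{otherwise.}\end{cases}
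$$
A point of $V_n$ has two neighbors in $2\Z^d$, and at least one of them is in $2W_n$. Since $d\ge3$ and $\mu<3/2$,
\begin{equation}\label{load1}
\ell(x)\le\tfrac14+1+\tfrac34(2d-2)<2d-\mu\qquad\text{for }x\in V_n.
\end{equation}
A point of $2W_n$ has load $d/2$. By Lemma \ref{lem:UW}(ii), any other point outside $2J_{n+1}$ with a neighbor in $V_n$ has at least two such neighbors. Hence
\begin{equation}\label{load2}
\ell(z)\ge\tfrac32>\mu\qquad\text{for }z\in(V_n+\U)\setminus2J_{n+1}.
\end{equation}

{\bf Step 3: from $F=V_n$ to $E^*=V_n\cup2J_{n+1}$, for $n\ge0$.} We take $f=f_n$, which satisfies (C1). On $2J_{n+1}$ we have $\ell=1<\mu=g$. At all other points (C2) follows from \eqref{g}, \eqref{load1} and \eqref{load2}.

{\bf Step 4: from $F=V_n\cup2J_{n+1}$ to $E^*=V_{n+1}$, for $n\ge-1$.} We take $f=1$ on all the bonds that meet $2J_{n+1}$, and $f=f_n$ on the others. Condition (C1) holds, because $V_{n+1}$ contains no bond and meets every bond on which $f>0$.

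The load differs from that of $f_n$ only on $2J_{n+1}$ and on $V_{n+1}\setminus V_n$. A point of $2J_{n+1}$ has at most one neighbor in $F$, so there $g=2d-\mu<2d=\ell$. On $V_{n+1}\setminus V_n$ we have $\ell=1<\mu=g$, by Lemma \ref{lem:UW}(iii). At all other points (C2) follows again from \eqref{g}, \eqref{load1} and \eqref{load2}.

Since $E^0=V_{-1}\cup2J_0$, Steps 3 and 4 determine the solution of \eqref{U}. By Lemma \ref{lem:UW}(iv), $E^k\subset W_k$ and every point of $W_k\setminus E^k$ has a neighbor in $E^k$.
\end{proof}

\subsection{A continuum of limit motions}

Consider the compact set
$$
\mathcal O=\Big\{\sum_{j\ge1}2^{-j}u_j:\ u_j\in\U\Big\},
$$
which for $d=3$ is the Sierpi\'nski octahedron. It is the attractor of the $2d$ maps $x\mapsto(x+u)/2$, $u\in\U$. These maps send the open unit ball of $\ell^1$ onto pairwise disjoint subsets of itself. By Hutchinson's theorem \cite{Hut}, the attractor of $m$ similarities of ratio $1/2$ with this open set condition has Hausdorff dimension $\log_2m$. So $\mathcal O$ has dimension $\log_2(2d)$.

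\begin{theorem}\label{thm:fractal}
Let $d\ge3$ and assume \eqref{H}. For every $s\ge0$ the Hausdorff limit
$$\Sigma(s)=\lim_{m\to\infty}2^{-m}W_{\lfloor2^ms\rfloor}$$
exists, and $\Sigma(1)=\mathcal O$. For both schemes \eqref{U} and \eqref{M} with $E^0=\{0\}$ the following holds.

{\rm(i)} The minimizing movements are exactly the families
$$
E^\theta(t)=\theta\,\Sigma(\alpha t/\theta),\qquad\theta\in[1,2).
$$
The family $E^\theta$ is obtained along $\e=2^{-m}\theta$.

{\rm(ii)} These families are pairwise distinct, and none of them has the form $t\mapsto tA$ for a fixed set $A$.

{\rm(iii)} For all $t>0$ and all $\theta$, the set $E^\theta(t)$ has Hausdorff dimension $\log_2(2d)<d$.
\end{theorem}
\begin{proof}
{\bf Step 1: the sets $\Sigma(s)$.} By Lemma \ref{lem:UW}(iv), both $W_{2n}$ and $W_{2n+1}$ are within Hausdorff distance $1$ of $2W_n$. Hence the terms of indices $m$ and $m+1$ in the definition of $\Sigma(s)$ are within distance $2^{-m-1}$. So the limit exists, and
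\begin{equation}\label{sigma}
\dH\big(\Sigma(s),W_{\lfloor s\rfloor}\big)\le1,\qquad\Sigma(2s)=2\Sigma(s).
\end{equation}
Since $W_n\subset W_{n+1}$ and $\dH(W_n,W_{n+1})\le1$, the map $\Sigma$ is non-decreasing and $1$-Lipschitz.

Lemma \ref{lem:UW}(iv) also gives $W_{2n+1}=2W_n+(\U\cup\{0\})$. By induction,
$$
2^{-m}W_{2^m-1}=\Big\{\sum_{j=1}^m2^{-j}u_j:\ u_j\in\U\cup\{0\}\Big\}.
$$
Up to an error $2^{-m}$ we may assume that $u_m\ne0$. Replacing two consecutive digits $(0,u)$ by $(u,-u)$ does not change the sum, and in this way we can remove all the zero digits. So the set above is within Hausdorff distance $2^{1-m}$ of $\mathcal O$, and $\Sigma(1)=\mathcal O$.

{\bf Step 2: proof of (i) and (iii).} Write $\e=2^{-m}\theta$ with $m\in\Z$ and $\theta\in[1,2)$. By \eqref{sigma} we have $\e\Sigma(\alpha t/\e)=E^\theta(t)$. Together with Proposition \ref{prop:UW}, this gives
$$
\dH\big(E_\e(t),E^\theta(t)\big)\le C\e\qquad\text{for all }t\ge0.
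$$
The set $\theta\Sigma(\alpha t/\theta)$ depends continuously on $\theta\in[1,2]$ and is the same for $\theta=1$ and $\theta=2$. So (i) follows by compactness.

If $2^m\le s\le2^{m+1}$ with $m\in\Z$, then $2^m\mathcal O\subset\Sigma(s)\subset2^{m+1}\mathcal O$. This proves (iii).

{\bf Step 3: proof of (ii).} Let $z=(e_1+e_2)/2$. We claim that, for $s>0$,
\begin{equation}\label{dyadic}
sz\in\Sigma(s)\quad\Longleftrightarrow\quad\log_2s\in\Z .
\end{equation}
By \eqref{sigma} it is enough to consider $1\le s<2$. For $s=1$ we have $z=\frac12e_1+\sum_{j\ge2}2^{-j}e_2\in\mathcal O$.

Let $1<s<2$, and let $D$ be the closed unit ball of $\ell^1$. Lemma \ref{lem:UW}(iv) gives $J_{2n}=2J_n$, so that $J_{2^m}=2^m\U$. By Lemma \ref{lem:UW}(i), for $n\ge2^m$ we get
$$W_n\subset2^mD\cup\big(2^m\U+(n-2^m)D\big).$$
Hence $\Sigma(s)\subset D\cup(\U+(s-1)D)$. On the other hand, $\|sz\|_1=s>1$ and $\|sz-u\|_1\ge1>s-1$ for all $u\in\U$. This proves \eqref{dyadic}.

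By \eqref{dyadic}, the set of times $t>0$ such that $\alpha tz\in E^\theta(t)$ is $\{2^m\theta/\alpha:m\in\Z\}$. This set determines $\theta\in[1,2)$. For a family of the form $tA$ it would be either empty or the whole half-line.
\end{proof}

\section{Further remarks and open questions}\label{sec:open}

Theorems \ref{thm:limit} and \ref{thm:fractal} apply to the same norm when, for instance, $\varphi$ is Euclidean and $d\ge4$, or $\varphi=\|\cdot\|_{3/2}$ and $d=3$. In these cases the model passes from a unique polyhedral motion to a continuum of fractal motions as $\alpha$ increases. We have not tried to optimize $\alpha_0$, and we do not describe the intermediate values of $\alpha$. In particular, we do not know whether \eqref{law} holds for all non-singular $\alpha$ for the Euclidean norm in $\R^3$.

Theorem \ref{thm:discrete} does not cover norms with corners, some of which are treated in \cite{BS,BST}. For these norms $\omega$ need not tend to $0$, and the bulk term in \eqref{comp} can be comparable to the weighted perimeter. Finally, our macroscopic initial data have a single parity. We leave open whether interfaces between the two parities, when they reach the front, can change its velocity.

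\end{document}
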